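\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Proton Wave Function and Mean Force from Neutron Compton Scattering
without the One-Particle Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proton wave function and potential reported for KH$_2$PO$_4$ (KDP) were
obtained from neutron Compton scattering by assuming a single particle in the
ground state of a symmetric, separable potential. We prove that these
assumptions are unnecessary when the momentum distribution has real zeros, in a
sense defined below. For an arbitrary many-body potential, the proton density
matrix is then a mixture of rigid translates of one symmetric wave function,
which the data determine. The conclusion is stable against partial filling of
the nodes, uniformly in the temperature and the size of the crystal. Diffraction
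fixes the distribution of the translations, and hence the density matrix and the
exact mean force on the proton. In KDP the translations cannot be ignored: the
reported wave function falls short of the crystallographic mean square
displacement by at least 0.0068~\AA$^2$.
\end{abstract}

\maketitle
\noindent PACS numbers: 61.12.-q, 03.65.Wj, 77.80.-e
\medskip

Paraelectric KDP has two half-occupied proton sites in every hydrogen
bond~\cite{nelmes}. The average density cannot tell whether a given proton
extends over both or is trapped in one. Reiter, Mayers and Platzman
(RMP)~\cite{rmp} approached the question by neutron Compton scattering (NCS),
which measures the momentum distribution $n(p)$. At 130~K they found a zero of
$n$ along the bond, followed by a weak maximum. Following Reiter and
Silver~\cite{rs}, they took a square root of $n$, changed its sign at the zero,
and obtained a two-lobed wave function and a double-well potential. This treats
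the rest of the crystal as a mean field, and the proton as being in the ground
state of a symmetric, separable potential. Homouz {\it et al.}~\cite{homouz}
later removed separability, but still required inversion symmetry, negligible
interaction between protons, and negligible thermal excitation.

There is good reason to doubt such assumptions in KDP. Proton transfer is
correlated with the motion of other protons and of the heavy ions~\cite{koval}.
Simulations of dense ice show that such correlations leave a single proton in a
mixed state~\cite{lmc}. The most recent simulation of KDP, by Zheng, Manolopoulos
and Ceriotti~\cite{zmc}, reproduces the main peak of $n$ but not the oscillation,
and attributes this to the same effect. These studies explain how a node can be
lost. They leave open what an observed node would prove about an interacting
crystal.

We show here that nodes can prove the result of the inversion, up to a random
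translation, with no assumption on the interactions. The reason is that a thermal
density matrix is a mixture of {\it nonnegative} wave functions, so that $n$
constrains each of them at imaginary as well as real momenta. The closest earlier
result is mathematical. Jaming, Matolcsi and R\'ev\'esz~\cite{jmr} compared real
and imaginary axes in this way to show that certain functions with real zeros are
extremal among positive, positive definite functions. They treated radial
functions of compact support and, using Hardy's theorem~\cite{hardy}, Gaussians
times polynomials in one variable. We adopt their idea, and extend it to
anisotropic distributions in three dimensions and to Gaussians times functions
with infinitely many zeros. We then identify the individual wave functions, prove
stability, and recover the force.

Consider a finite crystal of distinguishable nuclei in equilibrium, with
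Hamiltonian
\begin{equation}
H=-\lambda\nabla_r^2+T_X+V(r,X),\qquad
\lambda=\hbar^2/2m=2.075\ \text{meV\,\AA}^2 .
\end{equation}
Here $r\in\R^D$ is the position of one proton, $X$ denotes all other coordinates,
and $T_X$ is their kinetic energy. The Born-Oppenheimer surface $V$ is smooth,
bounded below and confining, and otherwise arbitrary. Momenta are measured as
wave vectors. For $D=3$, $n$ is the full momentum distribution. For $D=1$ the
transverse coordinates are put into $X$, and $n$ is the Compton profile along the
bond, so separability is never used. We assume that $n$ is continuous and that
the kinetic energy $K=\lambda\int p^2n\,dp$ is finite.

The kernel $G$ of $e^{-\beta H/2}$ is symmetric, and it is nonnegative by the
Feynman-Kac formula. The density matrix of the proton is therefore
\begin{equation}
\gamma(r,r')=\frac1Z\int G(r,X;R)\,G(r',X;R)\,dX\,dR
=\E\,\psi_Y(r)\psi_Y(r'),\qquad \psi_Y\ge0 .
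\label{ens}
\end{equation}
Here $Y=(X,R)$, $\psi_Y$ is $G(\cdot,X;R)$ normalized in $L^2$, and $\E$ is the
resulting probability average. At $T=0$, $\psi_Y$ is the normalized many-body
ground state at fixed $X$. With a hat for the unitary Fourier transform,
$n=\E|\hat\psi_Y|^2$. We call any average over normalized nonnegative functions
an {\it ensemble}.

We say that an entire function $\Pi$ on $\mathbb{C}^D$ {\it has real zeros} if
each irreducible component of its zero set contains a piece of a hypersurface of
$\R^D$. For $D=1$ this has the usual meaning. We consider distributions of the
form
\begin{equation}
n(p)=\Lambda(p)^2Q(p),\qquad \Lambda(p)=e^{-p\cdot Cp/2}\,\Pi(p),
\qquad \Lambda(0)>0 .
\label{form}
\end{equation}
The matrix $C$ is real, symmetric and positive semidefinite, and $Q$ is a
polynomial of degree at most $2d$. The function $\Pi$ is even, entire and real on
$\R^D$, has real zeros, and is $O(e^{\delta|p|^2})$ on $\mathbb{C}^D$ for every
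$\delta>0$. Every Gauss-Hermite fit of the kind used in
Refs.~\cite{rmp,homouz} has this form, with $\Pi$ constant. Our main result is
the following.

\medskip\noindent
(A) {\it If an ensemble has the momentum distribution (\ref{form}), then for
almost every $Y$
\begin{equation}
\hat\psi_Y(p)=e^{-ib_Y\cdot p}\,\Lambda(p)\,q_Y(p),
\label{main}
\end{equation}
where $b_Y$ is real and $q_Y$ is a polynomial of degree at most $d$, with
$\E|q_Y|^2=Q$ on $\R^D$. In particular, if $Q=1$, every $\psi_Y$ is almost surely
a translate of the even function $\psi_0$ defined by $\hat\psi_0=\Lambda$, and
\begin{equation}
\gamma(r,r')=\int\psi_0(r-b)\,\psi_0(r'-b)\,d\nu(b)
\label{mix}
\end{equation}
for some probability distribution $\nu$.}
\medskip

When $Q=1$, $\psi_0$ is the function that the Reiter-Silver procedure produces.
Its symmetry and the choice of signs are now consequences of the data. No
fraction of the protons can be in lopsided, self-trapped states.

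The case $Q=1$ includes the standard models of a tunnelling proton. Two equal
Gaussians at $\pm a$ give $\Pi\propto\cos ap$. The ground state of any quartic
double well $Az^4-Bz^2$ also qualifies. Viewed as a probability density, it is a
limit of end-spin distributions of ferromagnetic $\phi^4$ chains. These have the
Lee-Yang property~\cite{sg}, which survives weak limits and gives
$\hat\psi_0\propto e^{-cp^2/2}\prod_j(1-p^2/p_j^2)$ with real $p_j$ and
$\sum p_j^{-2}<\infty$~\cite{nw}.

In three dimensions the condition is milder. If the zero set of $\Pi$ is
irreducible, {\it a single nodal sheet suffices}. Among even polynomials of a
given degree $2s$, the reducible ones form a proper algebraic subset, since
$1-p_x^{2s}-p_y^{2s}-p_z^{2s}$ is irreducible. Thus almost every such polynomial
that changes sign has real zeros. Irreducibility plays a similar role in phase
retrieval for a single image~\cite{bs}.

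To prove (A) we first note a division property. {\it If $\Pi$ has real zeros, $h$
is entire, and $h/\Pi^k$ is locally bounded on $\R^D$, then $h/\Pi^k$ is entire.}
Otherwise $h$ would vanish to lower order than $\Pi^k$ on some component of the
zero set. The quotient would then tend to infinity at all points of that
component outside an analytic set of complex dimension at most
$D-2$~\cite{chirka}. Such a set cannot contain a real hypersurface, so the
quotient would be unbounded near a real point.

The first step is to bound the contribution of each part of the ensemble. The
function $w(s)=\E\int\psi_Y(r)\psi_Y(r+s)\,dr$ is nonnegative and is the Fourier
transform of $n$. Continuity of $n$ at the origin gives
\begin{equation}
\int w\,ds=\E\Big(\int\psi_Y\Big)^2=(2\pi)^Dn(0)<\infty ,
\label{mass}
\end{equation}
so each $\hat\psi_Y$ is continuous. If the Fourier transform of a finite positive
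measure is entire, the measure has all exponential moments and the Fourier
integral holds at complex arguments (Ref.~\cite{lukacs}, Theorem 7.1.1, applied
in each direction). This applies to $w$. For any event $S$, the function
$n_S=\E[1_S|\hat\psi_Y|^2]$ is the transform of an even function lying between
$0$ and $w$. Hence $n_S$ is even and entire, and for real $x$ and $y$
\begin{equation}
0\le n_S(x)\le n(x),\qquad |n_S(x+iy)|\le n_S(iy)\le n(iy).
\label{axes}
\end{equation}
By the first inequality and the division property, $R_S=n_S/\Lambda^2$ is entire.
By both, $0\le R_S\le Q$ at real and at purely imaginary momenta.

The second step is to show that $R_S$ is a polynomial. Fix a real unit vector
$e$, put $c=e\cdot Ce$, and define the entire function $g(u)=e^{cu}n_S(te)$ of
$u=t^2$. Since $(\mathrm{Re}\,t)^2=(|u|+\mathrm{Re}\,u)/2$, Eq.~(\ref{axes})
gives, for every $\delta>0$,
\begin{equation}
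|g(u)|\le A_\delta\,e^{c(|u|+\mathrm{Re}\,u)/2+\delta|u|}
\quad(u\in\mathbb{C}),\qquad
|g(u)|\le A_\delta\,e^{\delta u}\quad(u\ge0).
\end{equation}
So $g$ has exponential type. Unless $g\equiv0$, its indicator
$\limsup_{v\to\infty}v^{-1}\ln|g(ve^{i\theta})|$ is the support function of a
compact convex set~\cite{levin}. The first bound places this set in the disc of
centre $c/2$ and radius $c/2$. The second places it in the closed left half
plane. These meet only at the origin, so $g$ has type zero.

The function $\Pi(te)^2$ also has type zero in $u$. An entire quotient of two
such functions has type zero, because its Nevanlinna characteristic is at most
the sum of theirs plus a constant. Thus $R_S(te)=g/\Pi^2$ has type zero, and it
is $O(|u|^d)$ on the whole real $u$ axis. Subtract its Taylor terms of degree
below $d$ and divide by $u^d$. The result has type zero and is bounded on the
real axis, so it is constant by the Phragm\'en-Lindel\"of theorem~\cite{levin}.
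As $e$ was arbitrary, all Taylor terms of $R_S$ of degree above $2d$ vanish.

The third step is to pass from events to individual $Y$. Choose real points
$x_i$, with $\Lambda(x_i)\ne0$, whose values determine polynomials of degree
$2d$. The interpolation formula $R_S(x)=\sum_iL_i(x)R_S(x_i)$ holds for every
$S$. It therefore holds almost surely for $|\hat\psi_Y|^2/\Lambda^2$, at each
real $x$ with $\Lambda(x)\neq0$. Using a countable dense set of $x$ and
continuity, we find that almost surely
\begin{equation}
\hat\psi_Y(p)\,\hat\psi_Y(-p)=\Lambda(p)^2Q_Y(p),
\label{each}
\end{equation}
where $Q_Y$ is a polynomial of degree at most $2d$ and $\E Q_Y=Q$.

The last step is to factor Eq.~(\ref{each}), much as in the proof of Cram\'er's
theorem~\cite{lukacs}. The right side is entire. So the autocorrelation of
$\psi_Y$, and hence $\psi_Y$ itself, has all exponential moments, and
$\hat\psi_Y$ is entire. Translate $\psi_Y$ so that $\int r\psi_Y=0$. Jensen's
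inequality gives $\hat\psi_Y(-iy)\ge\hat\psi_Y(0)>0$, whence
\begin{equation}
|\hat\psi_Y(x+iy)|\le\hat\psi_Y(iy)\le
\Lambda(iy)^2Q_Y(iy)/\hat\psi_Y(0).
\end{equation}
Thus $\hat\psi_Y$ has order at most two. By the division property
$h=\hat\psi_Y/\Lambda$ is entire. It too has order at most two on each complex
line through the origin, and $h(p)h(-p)=Q_Y(p)$.

The zero set of an irreducible polynomial is irreducible as an analytic
set~\cite{chirka}. Hence $h=qe^L$, where the polynomial $q$ divides $Q_Y$ and $L$
is entire with $L(0)=0$. Hadamard's theorem on each line shows that $L$ is a
polynomial of degree at most two. Now $e^{L(p)+L(-p)}=Q_Y(p)/[q(p)q(-p)]$ is
rational, and so is constant. Therefore $L$ is linear and $\deg q\le d$. For real
$p$, $e^{2\mathrm{Re}L}=Q_Y/|q|^2$ is also rational, so $L$ is purely imaginary.
This is Eq.~(\ref{main}). If $Q=1$, then $q_Y$ is a constant, which normalization
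and positivity fix to be $1$. This proves (A).

In a real crystal the nodes will be partly filled, and we must know how much of
the conclusion survives. We measure this by the mean fidelity
\begin{equation}
F=\E\,\sup_b\,\langle\psi_0(\cdot-b)|\psi_Y\rangle^2 .
\end{equation}
By convexity, $\gamma$ is within trace distance $\sqrt{1-F}$ of a mixture
(\ref{mix}).

Let $q_0$ be a real even polynomial of degree $d$, with real zeros and no
repeated factor, chosen so that its nodes follow the minima of $Q$. Now take
$\hat\psi_0=\Lambda q_0$, normalized. By the argument for the division property,
a polynomial of degree at most $d$ that vanishes on the real nodes of $q_0$ is a
multiple of $q_0$. By linear algebra there are then finitely many points $k_i$ on
these nodes, and polynomials $\ell_i$, such that $q-\sum_iq(k_i)\ell_i$ is a
multiple of $q_0$ whenever $\deg q\le d$. For $D=1$ the $k_i$ are the roots of
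$q_0$ and the $\ell_i$ are the Lagrange polynomials.

\medskip\noindent
(B) {\it Every ensemble with the distribution (\ref{form}) satisfies}
\begin{equation}
1-F\le\zeta^2,\qquad
\zeta=\sum_i\sqrt{Q(k_i)}\;\|\Lambda\ell_i\|_2 .
\label{fill}
\end{equation}

\noindent
Indeed, by Eq.~(\ref{main}), the distance from $\psi_Y$ to the line spanned by
$\psi_0(\cdot-b_Y)$ is at most $\sum_i|q_Y(k_i)|\,\|\Lambda\ell_i\|_2$.
Minkowski's inequality and $\E|q_Y(k_i)|^2=Q(k_i)$ give Eq.~(\ref{fill}). For
example, a profile $n=e^{-cp^2}Q(p)$, with $Q$ quartic and a minimum near $p=k$,
has $\ell_\pm=(1\pm p/k)/2$ and
\begin{equation}
1-F\le\sqrt{\pi/c}\,\Big(1+\frac1{2ck^2}\Big)e^{ck^2}\,n(k).
\end{equation}
The loss of fidelity is at most linear in the intensity left at the minimum.

One might still suspect an artifact of the fitting function, since an experiment
covers a finite range of momenta with finite errors. It is not one.

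\medskip\noindent
(C) {\it Let $n_*$ be a normalized distribution as in (B), with $n_*(0)>0$. For
every $\delta>0$ there are $\eta>0$ and $P<\infty$ with the following property.
Any crystal, of any size and at any temperature, for which $|n-n_*|<\eta$ on
$|p|\le P$ has $F\ge1-\zeta^2-\delta$.}
\medskip

If this failed, there would be ensembles with $n_j\to n_*$ pointwise and
$F_j<1-\zeta^2-\delta$. Let $\mu=\psi_Y\,dr/\int\psi_Y$, a probability measure
with characteristic function $\chi$. Let $\E'_j$ be the average reweighted in
proportion to $(\int\psi_Y)^2$. By Eq.~(\ref{mass}),
\begin{equation}
\E'_j|\chi(p)|^2=\frac{n_j(p)}{n_j(0)},\qquad
F_j=(2\pi)^Dn_j(0)\;\E'_j\sup_b\Big(\int\psi_0(r-b)\,d\mu\Big)^2 .
\label{rew}
\end{equation}
Recentre each $\mu$ at a point drawn at random from $\mu$ itself. This changes
neither expression. The mean of the recentred measure has characteristic function
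$n_j/n_j(0)$, so these means are tight by L\'evy's continuity theorem. By
Markov's inequality and Prokhorov's theorem, the laws of the recentred $\mu$ then
have a weakly convergent subsequence.

The limit satisfies $\E'_\infty|\chi|^2=n_*/n_*(0)$. As this is integrable,
almost every $\mu$ has a density in $L^2$. Normalizing these densities, and
weighting them by $(2\pi)^Dn_*(0)\|\mu\|_2^2$, gives an ensemble with
distribution $n_*$. By (B) it has $F_\infty\ge1-\zeta^2$. If $\psi_0$ is
continuous and compactly supported, its translates are equicontinuous. The
supremum in Eq.~(\ref{rew}) is then a bounded, weakly continuous function of
$\mu$, and $F_j\to F_\infty$. The same follows for any $\psi_0$, because changing
$\psi_0$ changes $\sqrt F$ by at most the $L^2$ norm of the change. This
contradiction proves (C). The argument gives no rate for $\eta$ or $P$.

We turn to the potential. In an interacting crystal, the quantity that
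corresponds to the gradient of a one-particle potential is the mean force
$f(r)=-\langle\nabla_rV\rangle_r$, averaged over $X$ with the proton at $r$. It
differs from the mean force of Ref.~\cite{lin10}, which is a function of the
end-to-end distance of an open path. Let $\rho(r)=\gamma(r,r)$ be the density
measured by diffraction. Put $\rho_0=\psi_0^2$ and $f_0=-\nabla V_0$, where
$V_0=\lambda\nabla^2\psi_0/\psi_0$ is the potential that RMP would extract. A
tilde denotes $\int e^{-ik\cdot r}(\cdot)\,dr$.

\medskip\noindent
(D) {\it If Eq.~(\ref{form}) holds with $Q=1$, then $n$ and $\rho$ determine
$\gamma$ and $f$ uniquely, through}
\begin{equation}
\tilde\nu=\tilde\rho/\tilde\rho_0,\qquad
\widetilde{\rho f}=\widetilde{\rho_0f_0}\;\tilde\rho/\tilde\rho_0 .
\label{force}
\end{equation}

\noindent
To see this, take a real eigenfunction $\Psi$ of $H$. Differentiate its
Schr\"odinger equation with respect to $r_\alpha$, multiply by $\Psi$, and
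subtract $\partial_\alpha\Psi$ times the original equation. With a sum over the
repeated index, this gives
$\Psi^2\partial_\alpha V=\lambda\partial_\sigma
(\Psi\partial_\sigma\partial_\alpha\Psi-\partial_\alpha\Psi\partial_\sigma\Psi)$
plus a divergence in $X$. Integrating over $X$ and taking the thermal average
yields the familiar balance of force and quantum stress~\cite{nm},
\begin{equation}
\rho f_\alpha=\lambda\,\partial_\sigma
\big(2\tau_{\alpha\sigma}-\tfrac12\partial_\alpha\partial_\sigma\rho\big),
\qquad
\tau_{\alpha\sigma}=\partial_\alpha\partial'_\sigma\gamma(r,r')\big|_{r'=r}.
\label{stress}
\end{equation}
The right side is linear in $\gamma$ and commutes with translations. For the pure
state $\psi_0$ it equals $\rho_0f_0$. Equation~(\ref{mix}) therefore gives
$\rho=\rho_0*\nu$ and $\rho f=(\rho_0f_0)*\nu$.

It remains to justify the division. We saw that $\psi_0$ has all exponential
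moments, and finite $K$ puts it in $L^6$ by Sobolev's inequality. H\"older's
inequality, applied to $\rho_0=\psi_0^{4/5}\psi_0^{6/5}$, shows that $\rho_0$ has
all exponential moments too. So $\tilde\rho_0$ is analytic and is nonzero on a
dense set. The continuous function $\tilde\nu$ is thus determined, and (D)
follows.

As a check, a Gaussian profile in one dimension gives $f=2K\,\partial_z\ln\rho$.
For a harmonic oscillator this is the true force at every temperature, whereas
$V_0$ is correct only at $T=0$.

Equation~(\ref{force}) also has error bars when $F<1$. Let $\psi_b$ be the
translate of $\pm\psi_0$ closest to $\psi_Y$, let $\nu$ be the law of its centre,
and let $K_0$ and $\tau^0$ belong to $\psi_0$. Then
$\E\|\psi_Y-\psi_b\|_2^2\le2-2F$. Expanding the square and integrating by parts,
\begin{equation}
\E\|\nabla\psi_Y-\nabla\psi_b\|_2^2\le\kappa^2\equiv
(K-K_0)/\lambda+2\|\nabla^2\psi_0\|_2\sqrt{2-2F}.
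\end{equation}
The Schwarz inequality bounds the $L^1$ norm of $\rho-\rho_0*\nu$ by
$2\sqrt{1-F}$, and that of each component of $\tau-\tau^0*\nu$ by
$\kappa(\sqrt K+\sqrt{K_0})/\sqrt\lambda$. Eliminating $\tilde\nu$ and using
Eq.~(\ref{stress}), we find that the error in $\widetilde{\rho f_\alpha}(k)$ is
at most
\begin{equation}
2\lambda\sum_\sigma|k_\sigma|
\left[\kappa\,\frac{\sqrt K+\sqrt{K_0}}{\sqrt\lambda}
+2\sqrt{1-F}\,\left|\frac{\tilde\tau^0_{\alpha\sigma}(k)}{\tilde\rho_0(k)}\right|\right].
\end{equation}

Neither the translations nor the condition on the zeros can be dropped from (A).
An ensemble of frozen wells $V_0(r-b)$ has the same $n$ for every $\nu$, so NCS
alone can never determine $\nu$. As for the zeros, the lopsided pure state
$(1-z+z^2)e^{-z^2/2}$ has
\begin{equation}
n\propto e^{-p^2}\big(1-\tfrac34p^2+\tfrac14p^4\big)
=e^{-p^2}\Big[\tfrac7{16}+\tfrac9{16}\big(1-\tfrac23p^2\big)^2\Big].
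\end{equation}
This is also the distribution of a mixture of $e^{-z^2/2}$ and the symmetric,
two-lobed state $(1+2z^2)e^{-z^2/2}$. With only four complex zeros, both purity
and symmetry are already undetermined.

The published numbers for KDP show that the translations matter. RMP report a gap
$\Delta=94$~meV for $V_0$. The Thomas-Reiche-Kuhn sum rule,
$\lambda=\sum_j(E_j-E_0)|z_{0j}|^2$, then limits the spread of their wave
function along the bond to
\begin{equation}
\langle z^2\rangle_0\le\lambda/\Delta=0.0221\ \text{\AA}^2 .
\end{equation}
The crystallographic site separation that they quote is 0.34~\AA. Reading this as
two half-occupied sites along the bond, each with mean square amplitude $U\ge0$,
we have $\langle z^2\rangle=0.0289\ \text{\AA}^2+U$. Taken at face value, these
numbers exclude $\psi_0$ as the state of the proton, although the minima of $V_0$
lie close to the sites. If Eq.~(\ref{mix}) holds with their $\psi_0$, the
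difference must be supplied by the translations:
\begin{equation}
\langle b_z^2\rangle\ge U+0.0068\ \text{\AA}^2 .
\end{equation}
This is an rms displacement of at least 0.08~\AA, and it exceeds the whole
amplitude of a site. Equation~(\ref{stress}) also gives
$-\langle zf_z\rangle=2K_z$, where $K_z$ is the kinetic energy along the bond.
The best linear fit to the mean force thus has stiffness
$2K_z/\langle z^2\rangle$. The potential $V_0$ has the same $K_z$, and so
overestimates this stiffness by at least 30\%.

We have not shown that KDP satisfies the hypothesis of (A) with $Q=1$, or that
$\zeta$ is small. We have not refitted the data, and the observed oscillation is
comparable to its uncertainty~\cite{rmp,zmc}. Our results say what a better
measurement would establish. Real zeros would exclude disorder in the
{\it shape} of the proton wave function, whatever the interactions. They would
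not exclude slow disorder in its {\it position}, and so would not by themselves
rule out an order-disorder transition. Nor would they give a potential for
collective tunnelling. The hypothesis can also be tested independently, since
Eq.~(\ref{force}) requires $|\tilde\rho|\le|\tilde\rho_0|$: the hydrogen form
factor must vanish wherever that of $\psi_0^2$ does. For any hydrogen bond whose
momentum distribution has real zeros, NCS and diffraction together measure the
density matrix of the proton and the mean force on it, however strongly it is
coupled to its neighbours.

\end{document}
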